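\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathcal F}}
\newcommand{\PSD}{{\rm PSD}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{Separation dimension and perfect separation dimension\\ of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The separation dimension of a graph is the least number of total orders of its vertices such that, for any two disjoint edges, some order places one edge entirely before the other. It is known to be $O(\log n)$ for graphs with $n$ vertices, $O(\Delta)$ for graphs of maximum degree $\Delta$, and $O(d\log\log n)$ for $d$-degenerate graphs. For the last class, the known lower bound is only $\Omega(d+\log\log n)$.

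Our main result determines the order of magnitude in all three parameters at once. For all $2\le d\le\Delta<n$, the largest separation dimension of a $d$-degenerate graph with $n\ge4$ vertices and maximum degree at most $\Delta$ is
$$
\Theta\left(\min\left\{\log n,\; d+\frac{d\log\log\Delta}{\log d}\right\}\right).
$$
In particular, the answer for $d$-degenerate graphs is $\Theta(d\log\log n/\log d)$ whenever $2\le d\le\log n$.

We also show that no such bound holds for the perfect separation dimension, where all pairs of disjoint edges must be separated equally often. It can be $\Omega(n)$ for graphs whose maximum degree is polylogarithmic in $n$.
\end{abstract}

\section{Introduction}

A total order {\em separates} two sets if all elements of one of them precede all elements of the other. A family $\F$ of total orders of $V(G)$ is a {\em separating family} of the graph $G$ if every two disjoint edges are separated by some member of $\F$. The {\em separation dimension} $\pi(G)$ is the minimum size of a separating family. Geometrically, we place the vertices in a Euclidean space of the least possible dimension so that disjoint edges have disjoint axis-parallel bounding boxes.

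The parameter was introduced by Basavaraju, Chandran, Golumbic, Mathew and Rajendraprasad \cite{BCG}, who showed that it equals the boxicity of the line graph and that $\pi(K_n)=\Theta(\log n)$.\footnote{Throughout, $\log$ denotes the base $2$ logarithm, and all implicit constants are absolute.} Much of the later work asks how far sparsity reduces the dimension. Alon, Basavaraju, Chandran, Mathew and Rajendraprasad \cite{ABC15} proved an almost linear upper bound in terms of the maximum degree $\Delta$, and showed that $\Delta/2$ orders may be necessary. Scott and Wood \cite{SW} then proved $\pi(G)\le20\Delta$.

A much weaker notion of sparsity is degeneracy. A graph is {\em $d$-degenerate} if its vertices can be listed so that each has at most $d$ earlier neighbors. Alon et al.\ \cite{ABC18} proved that such graphs have separation dimension $O(d\log\log n)$. They also proved that the $1$-subdivision of $K_n$, which is $2$-degenerate, needs $\Omega(\log\log n)$ orders. Thus, for $n$ large in terms of $d$, the worst case lies between $\Omega(d+\log\log n)$ and $O(d\log\log n)$. To our knowledge, neither bound has been improved. We show that neither is the truth, by solving the following more general extremal problem.

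\begin{definition}
For integers $2\le d\le\Delta<n$ with $n\ge4$, let $\pi(n,d,\Delta)$ be the maximum of $\pi(G)$ over all $d$-degenerate graphs $G$ with at most $n$ vertices and maximum degree at most $\Delta$.
\end{definition}

\begin{theorem}\label{t:main}
For all $2\le d\le\Delta<n$ with $n\ge4$,
$$
\pi(n,d,\Delta)=\Theta\left(\min\left\{\log n,\; d+\frac{d\log\log\Delta}{\log d}\right\}\right).
$$
\end{theorem}

\noindent Taking $\Delta=n-1$ settles the case of degenerate graphs.

\begin{corollary}
The largest separation dimension of a $d$-degenerate graph with $n$ vertices is $\Theta(d\log\log n/\log d)$ if $2\le d\le\log n$, and is $\Theta(\log n)$ if $d\ge\log n$.
\end{corollary}

Theorem \ref{t:main} also extends the theorem of Scott and Wood, up to the constant. A $d$-degenerate graph has separation dimension $O(d)$ even when its maximum degree is as large as $2^{d^{O(1)}}$, and this is exactly the range of maximum degrees in which such a bound is valid.

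Here is where the factor $\log d$ comes from. The construction in \cite{ABC18} splits the graph into $O(d)$ star forests and spends $O(\log\log n)$ orders on each. Our lower bound shows, roughly, that the positions of a vertex must indeed convey $\Omega(\log\log n)$ bits about each of $\Omega(d)$ pairs of its neighbors. However, a single order may put the vertex in any of the $d+1$ gaps between its neighbors, so it can convey about $\log d$ bits. The difficulty in using this capacity is that an individual edge sees only one of these bits, namely whether it points left or right. As we scan the neighbors from left to right, this bit changes only once. This is precisely the constraint in the {\em write-once memories} of Rivest and Shamir \cite{RS}, and a code for such a memory is one of the ingredients of our construction.

Our second result concerns the design-theoretic version of the parameter, due to Yuster \cite{Y}. A separating family (possibly a multiset) is {\em perfect} if all pairs of disjoint edges are separated by the same number of its members. The {\em perfect separation dimension} $\PSD(G)$ is the minimum size of such a family. Yuster proved that $n/2-1\le\PSD(K_n)\le n(\log n)^{1+o(1)}$. He also proved that with high probability (w.h.p.) $\PSD(G(n,p))=\Omega(np/\log n)$ for $n^{-0.4}\le p<1$. The latter bound is close to the average degree, so one might expect an analogue of Theorem \ref{t:main}. There is none.

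\begin{theorem}\label{t:perfect}
If $np\ge(\log n)^5$, then w.h.p.\ $\PSD(G(n,p))\ge n/60$. In particular, for all large $\Delta$ there are graphs of maximum degree at most $\Delta$ whose perfect separation dimension is $2^{\Omega(\Delta^{1/5})}$.
\end{theorem}

\noindent Our proof does not reach constant degree, and we leave the following open.

\begin{problem}
Is there a constant $\Delta$ such that $n$-vertex graphs of maximum degree $\Delta$ can have perfect separation dimension $n^{\Omega(1)}$?
\end{problem}

Section 2 contains the construction for the upper bound in Theorem \ref{t:main}, and Section 3 contains the matching lower bound. Theorem \ref{t:perfect} is proved in Section 4.

\section{Constructing a separating family}

We begin with notation for binary strings, which is also used in Section 3. The length of $X$ is $|X|$, its one-bit extensions are $X0$ and $X1$, and $x\wedge y$ is the longest common prefix of $x$ and $y$. A string, or a vertex labeled by it, is {\em under} $X$ if it has $X$ as a prefix.

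Suppose that a random object meets each of $Z$ requirements with probability at least $\rho$. By the union bound, there are $\lfloor(\ln Z)/\rho\rfloor+1$ objects such that each requirement is met by one of them. We call this the {\em sampling bound}. It gives the first two of the following classical facts (see Spencer \cite{Sp}). The third is due to Erd\H{o}s \cite{E}.

\begin{lemma}\label{l:tools}
Let $M\ge4$ and $d\ge1$.
\begin{enumerate}
\item[(i)] There are $O(\log M)$ orders of $[M]$ such that every sequence of at most four distinct elements is a subsequence of one of them.
\item[(ii)] There are $O(\log M)$ vectors in $\{0,1\}^M$ that exhibit all eight patterns on every three coordinates.
\item[(iii)] There is a tournament with $2^{O(d)}$ vertices in which, for every set of at most $d$ vertices, some other vertex sends arcs to all of them.
\end{enumerate}
\end{lemma}

The next lemma is a simple write-once memory code, in the spirit of the linear codes of \cite{RS}. We shall need the fact that the size of $S_t$ does not depend on the data.

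\begin{lemma}\label{l:wom}
Let $m=4b+1$. For all $x_1,\ldots,x_b\in{\mathbb Z}_m$ there are sets $S_1\subset\cdots\subset S_b\subseteq{\mathbb Z}_m$ such that $|S_t|=2t$ and the elements of $S_t$ sum to $x_t$.
\end{lemma}
\begin{proof}
Start with $S_0=\emptyset$. As $m$ is odd, there are $2b$ pairwise disjoint $2$-subsets of ${\mathbb Z}_m$ with any prescribed sum. Since $|S_{t-1}|<2b$, one of them is disjoint from $S_{t-1}$ and may be added to it.
\end{proof}

The main step is the following bipartite case.

\begin{lemma}\label{l:bip}
Let $L\ge2$ and $1\le d\le2^L$. Let $H$ be a bipartite graph with sides $U,V$, in which every vertex of $V$ has degree at most $d$. Suppose that some labeling $w:U\to\{0,1\}^L$ is injective on the neighborhood of every $v\in V$. Then
$$
\pi(H)=O\left(d+\frac{d\log L}{\log(2d)}\right).
$$
\end{lemma}
\begin{proof}
By adding suitably labeled vertices to $U$, we may assume that every $v\in V$ has degree exactly $d$. Order $U$ lexicographically by labels, breaking ties arbitrarily, and call this the {\em base order}. Let $u_1(v)<\cdots<u_d(v)$ be the neighbors of $v$. The {\em branching strings} of $v$ are
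$$
X_h(v)=w(u_h(v))\wedge w(u_{h+1}(v)),\qquad 1\le h<d.
$$
For $i<j$, put $X=w(u_i(v))\wedge w(u_j(v))$. The sequence $u_i(v),\ldots,u_j(v)$ starts under $X0$, ends under $X1$, and switches once. Hence
\begin{equation}\label{e:branch}
X=X_h(v),\ \text{ where $h$ is the unique index with $i\le h<j$ that minimizes $|X_h(v)|$.}
\end{equation}

Let $b=\lceil\sqrt d\,\rceil$. Partition $[d]$ into at most $b$ consecutive intervals $I_1,I_2,\ldots$, each of size at most $b$. We call them {\em blocks}, and we call the first index of each block an {\em anchor}. The {\em profile} of $v$ on a block $I$ is the sequence of lengths $|X_h(v)|$ with $h,h+1\in I$. A block has at most $L^b$ possible profiles.

We define four families of orders. To see that together they are separating, consider two disjoint edges
$$
e=vu,\qquad f=v'u',\qquad\text{where } u=u_i(v),\quad u'=u_j(v'),\quad i\le j.
$$
In the first three families $U$ appears in the base order, and we only specify the gap of the base order into which each vertex of $V$ is inserted.

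\medskip
{\em The family $\F_1$ handles $i=j$, and also $i<j$ in a block on which $v,v'$ have the same profile.}
For each $h\in[d]$, take an order in which every $z\in V$ is in the gap just after $u_h(z)$. If $i=j$, the order with $h=i$ separates $e$ and $f$.

For each $h<d$, take two more orders. In both, every $z\in V$ is in the gap between the vertices under $X_h(z)0$ and those under $X_h(z)1$. The two orders arrange the contents of each gap in opposite ways. Suppose that $i<j$ lie in a block on which $v,v'$ have the same profile. Then (\ref{e:branch}) gives the same index $h$ for $v$ and $v'$, and the strings $X=X_h(v)$ and $X'=X_h(v')$ have equal length. Consider the two orders for $h$. The edge $e$ lies within the interval spanned by the vertices under $X$, and $f$ lies within the interval spanned by those under $X'$. If $X\ne X'$, these intervals are disjoint. If $X=X'$, then $u$ is under $X0$ and $u'$ is under $X1$, so one of the two orders contains the subsequence $u,v,v',u'$. We have $|\F_1|\le3d$.

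\medskip
{\em The family $\F_2$ handles $i,j$ in a block on which $v,v'$ have different profiles.}
Let $m=4b+1$ and $g=\lceil b\log L/\log m\rceil$. For each block, encode its possible profiles injectively by vectors in ${\mathbb Z}_m^g$. For $z\in V$ and $k\in[g]$, Lemma \ref{l:wom} gives a chain $S^k_1(z)\subset S^k_2(z)\subset\cdots$, with one set for each block, such that $S^k_t(z)$ has $2t$ elements and its sum is the $k$th coordinate of the encoded profile of $z$ on $I_t$.

For each $(k,y)\in[g]\times{\mathbb Z}_m$ define an order as follows. If $t$ is the first index with $y\in S_t^k(z)$, put $z$ in the gap just before $u_{\min I_t}(z)$. If there is no such index, put $z$ after all of $U$. Thus, for every $t$, the vertex $z$ precedes all of its neighbors with index in $I_t$ if $y\in S^k_t(z)$, and follows all of them otherwise.

Suppose that $i,j\in I_t$ and that the profiles of $v,v'$ on $I_t$ differ. Then $S^k_t(v)\ne S^k_t(v')$ for some $k$. These sets have equal size, so neither contains the other. If $u<u'$, choose $y\in S^k_t(v)\setminus S^k_t(v')$. The order for $(k,y)$ then contains $v,u,u',v'$. If $u'<u$, choose $y\in S^k_t(v')\setminus S^k_t(v)$ to get $v',u',u,v$. We have
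$$
|\F_2|=mg=O\left(d+\frac{d\log L}{\log(2d)}\right).
$$

\medskip
It remains to treat $i,j$ in different blocks. In this case fix an anchor $a$ with $i<a\le j$. Call the pair $e,f$ {\em exceptional} if $a<j$ and
\begin{equation}\label{e:exc}
w(u_i(v))\wedge w(u_a(v))=w(u_a(v'))\wedge w(u_j(v')).
\end{equation}

{\em The family $\F_3$ handles exceptional pairs.}
For $z\in V$ define a function $\phi_z$ on the branching strings of $z$. Given such a string $X$, let $A_0$ and $A_1$ be the sets of anchors $h$ for which $u_h(z)$ is under $X0$ and under $X1$, respectively. Set
$$
\phi_z(X)=\begin{cases}
{\tt left}&\text{if }A_1=\emptyset,\\
{\tt right}&\text{if }A_0=\emptyset\text{ and }A_1\ne\emptyset,\\
\min A_1&\text{otherwise.}
\end{cases}
$$
The last case occurs for fewer than $b$ strings, as a binary tree with at most $b$ leaves branches fewer than $b$ times.

Choose a random function on all strings of length less than $L$. Its values are independent, and each is {\tt left}, {\tt right}, or a uniformly chosen anchor, with probability $1/3$ each. This function extends a given $\phi_z$ with probability at least $3^{-d}b^{-b}=2^{-O(d)}$. There are at most $2^{Ld}$ possible functions $\phi_z$. By the sampling bound, there is a list of $2^{O(d)}L$ functions such that every $\phi_z$ is extended by a member of the list. Let $c(z)$ be the index of such a member, written with $O(d+\log L)$ bits.

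For each of these bits, split $V$ according to its value, and take the two orders that put one part before $U$ and the other part after $U$. If $c(v)\ne c(v')$, one of the resulting $O(d+\log L)$ orders separates $e$ and $f$.

Now suppose that $e,f$ is exceptional, and let $X$ be the string in (\ref{e:exc}). By (\ref{e:branch}), it is a branching string of both $v$ and $v'$. Since $u_a(v)$ is under $X1$, the value $\phi_v(X)$ is {\tt right} or an anchor that is at most $a$. Since $u_a(v')$ is under $X0$, the value $\phi_{v'}(X)$ is {\tt left} or an anchor larger than $a$. Hence $\phi_v(X)\ne\phi_{v'}(X)$, and so $c(v)\ne c(v')$.

\medskip
{\em The family $\F_4$ handles the remaining pairs.}
Here we use lexicographic orders with complemented positions, a device that goes back to Hajnal (see \cite{Sp}). Give the vertices of $H$ distinct binary names $\nu(\cdot)$ of a common length. For each anchor $a$, assign {\em long labels} by concatenation:
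$$
x\in U\ \mapsto\ w(x)\,\nu(x)\,0\,\nu(x),\qquad\qquad
z\in V\ \mapsto\ w(u_a(z))\,\nu(u_a(z))\,1\,\nu(z).
$$
These labels are distinct. Divide their positions into $L+3$ groups: each of the first $L$ positions on its own, the first name, the marker bit, and the second name. Each vector from Lemma \ref{l:tools}(ii), with $M=L+3$, specifies a set of groups. Complement the bits in these groups and order all vertices lexicographically. Over all anchors this gives $O(b\log L)$ orders.

Return to $e,f$ and their anchor $a$, and identify vertices with their long labels. Let $X=v\wedge u$ and $Y=v'\wedge u'$. Since $i<a$, we have $|X|<L$. If $a<j$ then $|Y|<L$, and if $a=j$ then $Y$ is followed by the marker bit. So each of the positions $|X|+1$ and $|Y|+1$ is a group on its own. As the pair is not exceptional, $X\ne Y$.

If neither of $X,Y$ is a prefix of the other, every order for $a$ separates $e$ and $f$. Suppose that $X$ is a proper prefix of $Y$, the other case being symmetric. Write $e=xx'$, where $x'$ agrees with $Y$ in position $|X|+1$. Write $f=yy'$, where $|x'\wedge y|\ge|x'\wedge y'|$, and put $Z=x'\wedge y$. Then $|Z|>|X|$. Moreover, $|Z|>|Y|$ if $x'$ is under $Y$, and $|Z|<|Y|$ otherwise. Hence the positions $|X|+1$, $|Z|+1$, $|Y|+1$ belong to three different groups. They decide, respectively, the comparison of $x$ with $x'$, of $x'$ with $y$, and of $y$ with $y'$. By Lemma \ref{l:tools}(ii), some order contains $x,x',y,y'$.

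\medskip
All cases have been covered, and each of the four families satisfies the stated bound.
\end{proof}

Together with $\pi(K_n)=O(\log n)$, which follows from Lemma \ref{l:tools}(i), the next lemma gives the upper bound in Theorem \ref{t:main}.

\begin{lemma}
Let $2\le d\le\Delta$. If $G$ is $d$-degenerate and has maximum degree at most $\Delta$, then $\pi(G)=O(d+d\log\log\Delta/\log d)$.
\end{lemma}
\begin{proof}
List the vertices so that each has at most $d$ earlier neighbors, called its {\em parents}. Every edge joins a {\em child} to one of its parents. A vertex shares a child with fewer than $d\Delta$ other vertices. So, with $L=\lceil\log(d\Delta)\rceil$, we can greedily label the vertices by strings in $\{0,1\}^L$ so that the parents of each vertex have distinct labels. Note that $\log L\le\log\log\Delta+2$.

Let $k=\lfloor\log d\rfloor+1$. Going through the list, we give each vertex $v$ a {\em color} $(s(v),\tau(v))$. The string $s(v)\in\{0,1\}^k$ is chosen bit by bit, so that at most $d/2^j$ parents of $v$ agree with it on the first $j$ bits. In particular, no parent agrees with it on all $k$ bits. The element $\tau(v)$ is a vertex of the tournament of Lemma \ref{l:tools}(iii) that sends an arc to $\tau(u)$ for every parent $u$ of $v$. This is a proper coloring with $2^{O(d)}$ colors.

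Apply Lemma \ref{l:tools}(i) to the set of colors. Each order of the colors yields two orders of $V(G)$ in which the color classes are intervals: in one, every class appears in a fixed internal order, and in the other, every class is reversed. These $O(d)$ orders separate any two edges that have no common color. They also separate any two disjoint edges with exactly one common color, since we may place that color between the other two and choose its internal direction.

For $j\in[k]$ and $\beta\in\{0,1\}$, let $H_{j,\beta}$ consist of the edges from a child $v$ to a parent $u$ such that $s(v)$ and $s(u)$ first differ in position $j$, and $s(v)_j=\beta$. Consider two edges with the same pair of colors. As a tournament has no directed $2$-cycle, their children have the same color, and so do their parents. Hence both edges belong to the same $H_{j,\beta}$.

Lemma \ref{l:bip} applies to $H_{j,\beta}$, with $V=\{v: s(v)_j=\beta\}$ and with $d_j=\lfloor d/2^{j-1}\rfloor$ in place of $d$. We have $\sum_j d_j\le2d$. Treating the terms with $d_j\ge\sqrt d$ and $d_j<\sqrt d$ separately, we also get $\sum_j d_j/\log(2d_j)=O(d/\log d)$. Therefore
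$$
\pi(G)\le O(d)+\sum_{j,\beta}\pi(H_{j,\beta})=O\left(d+\frac{d\log L}{\log d}\right)=O\left(d+\frac{d\log\log\Delta}{\log d}\right).
$$
\end{proof}

\section{A lower bound for a separating family of a degenerate graph}

We start with the term $d$ in Theorem \ref{t:main}. A lower bound linear in the degree was proved in \cite{ABC15}, also by means of random graphs. We need a version in which the number of vertices is only exponential in the degree.

\begin{lemma}\label{l:linear}
For all sufficiently large $k$ there is a graph $G$ with $2^k$ vertices, maximum degree at most $20k$, and $\pi(G)=\Omega(k)$.
\end{lemma}
\begin{proof}
Let $n=2^k$ and consider $G(n,10k/n)$. By Chernoff's inequality, w.h.p.\ its maximum degree is at most $20k$ and it has $m\ge3kn$ edges. For $1\le s\le n$ put $x=s/n$ and $t=\max\{4,40k\sqrt x\}$. The probability that some $s$-set spans at least $ts$ edges is at most
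$$
\left(\frac ex\right)^s\left(\frac{5ekx}{t}\right)^{ts}\le\left(\frac ex\right)^s\left(\frac{e\sqrt x}{8}\right)^{4s}\le25^{-s}.
$$
So we may fix an outcome $G$ that has the first two properties and has no such set for any $s$.

Let $\F$ be a separating family of $G$ of size $N$. For $\sigma\in\F$, label each vertex by its position in $\sigma$, written as a $k$-bit number from $0$ to $n-1$. For an edge $f$, let $X_\sigma(f)$ be the longest common prefix of the labels of its ends. The edges with $|X_\sigma(f)|\ge j$ lie inside $2^j$ sets of size $n/2^j$. Hence
$$
\sum_f|X_\sigma(f)|\le\sum_{j=1}^k n\left(4+40k2^{-j/2}\right)\le102kn\le34m.
$$
It follows that at least $m/2$ edges satisfy $\sum_{\sigma}|X_\sigma(f)|\le68N$. For these edges the tuple $(X_\sigma(f))_{\sigma\in\F}$ takes at most $3^{69N}$ values, as we see by writing a comma after each string and padding with zeros.

If $X_\sigma(f)=X_\sigma(f')=X$, then both edges have one end under $X0$ and one under $X1$, so $\sigma$ does not separate them. Edges with the same tuple are therefore pairwise intersecting, and there are at most $20k$ of them. Thus $3^{69N}\ge m/(40k)\ge3n/40$, and $N=\Omega(k)$.
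\end{proof}

For the main term we first pass to a set of vertices on which all the orders are well behaved. Call an order of $\{0,1\}^D$ {\em tree-like} if, for every string $X$ with $|X|<D$, it separates the strings under $X0$ from those under $X1$. The following halving argument is standard; see \cite{GMT} for a similar use.

\begin{lemma}\label{l:tree}
Given $N$ orders of a set of size at least $2^{(N+1)D}$, some subset can be identified with $\{0,1\}^D$ so that all $N$ orders are tree-like on it.
\end{lemma}
\begin{proof}
By induction on $D$, it suffices to show that a set of size $2^{N+1}s$ contains two $s$-sets that are separated by all the orders. Split the set into halves $A,B$, and process the orders one at a time. Take the shortest initial segment of the current order that contains half of $A$ or half of $B$. Keep this half, and keep a half of the other set that lies after the segment. After $N$ steps we have the two required sets.
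\end{proof}

By a {\em pair} in $\{0,1\}^D$ we mean $p=(a,b)$ where $a\ne b$ and, with $X=a\wedge b$, the string $a$ is under $X0$ and $b$ is under $X1$. Let $\mu$ be the following probability measure on pairs, which gives equal weight to all scales. Choose a length uniformly from $\{0,\ldots,D-1\}$, choose a uniform string $X$ of this length, and choose $a$ under $X0$ and $b$ under $X1$ uniformly and independently.

The next lemma is the core of the lower bound. It may be viewed as a density version of the bound of \cite{ABC18} for subdivided cliques.

\begin{lemma}\label{l:key}
Let $K\ge2$ be an integer, let $D=K^3$, and let $P$ be a set of pairs in $\{0,1\}^D$. For each $p\in P$ let $v_p$ be a new element. Suppose we have $r\ge0$ orders of $\{0,1\}^D\cup\{v_p:p\in P\}$, all tree-like on $\{0,1\}^D$, with the following property. For all distinct $p=(a,b)$ and $p'=(a',b')$ in $P$ with $a\ne b'$, one of the orders separates $\{v_p,a\}$ from $\{v_{p'},b'\}$. Then
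$$
\mu(P)\le\frac{8\cdot4^r}{K}.
$$
\end{lemma}
\begin{proof}
For $|X|<D$, let $\phi(X)$ be the set of orders in which the strings under $X0$ precede those under $X1$. For $p=(a,b)\in P$ with $X=a\wedge b$, let $\psi(p)$ be the set of orders that separate $\{v_p,a\}$ from the strings under $X1$.

\medskip
{\em A forbidden configuration.} We claim that there are no $p=(a,b)$ and $p'=(a',b')$ in $P$ and string $Z$ such that, with $X=a\wedge b$ and $X'=a'\wedge b'$,
\begin{equation}\label{e:forb}
\begin{gathered}
X\text{ is under }X'1,\qquad Z\text{ is under }X0,\qquad a\text{ is under }Z0,\qquad b'\text{ is under }Z1,\\
\phi(X')=\phi(X)=\phi(Z),\qquad\psi(p)=\psi(p').
\end{gathered}
\end{equation}
Suppose otherwise, and consider any one of the orders. Reversing it if necessary, we may assume that the $0$-branch precedes the $1$-branch at each of $X',X,Z$. Then $a<b'$. If the order belongs to $\psi(p')$, then $v_{p'}$ precedes all strings under $X'1$, so $v_{p'}<a<b'$. Otherwise it does not belong to $\psi(p)$. Then $v_p$ follows some string under $X1$, and hence all strings under $X0$, so $a<b'<v_p$. In neither case is $\{v_p,a\}$ separated from $\{v_{p'},b'\}$. This contradiction proves the claim.

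\medskip
{\em Discarding a few pairs.} Call a pair $(a,b)$ with $X=a\wedge b$ {\em good} if $|X|\le D-K$ and there is a string $Z$, called a {\em witness}, such that
$$
|X|<|Z|<|X|+K,\qquad a\text{ is under }Z0,\qquad\phi(Z)=\phi(X).
$$
This depends only on $(X,a)$, and each possible $(X,a)$ has probability $2/(D2^D)$ under $\mu$. Fix $a$, and consider the strings $X$ with $a$ under $X0$. If two of them have no witness and have the same value of $\phi$, their lengths differ by at least $K$. So at most $2^rD/K+K\le2^{r+1}K^2$ of them give pairs that are not good. The pairs that are not good therefore have total measure at most $4\cdot2^r/K$.

Partition the good pairs of $P$ into at most $4^rK$ classes according to $\phi(X)$, $\psi(p)$, and $|X|$ modulo $K$. It remains to show that each class $Q$ satisfies $\mu(Q)\le4/K^2$.

\medskip
{\em Bounding one class.} Call a string of length at most $D$ {\em relevant} if its length has the residue prescribed by $Q$. For a relevant $X$, let $A_X$ and $B_X$ be the sets of first and second coordinates of the pairs $(a,b)\in Q$ with $a\wedge b=X$. Let $\alpha_X,\beta_X\le1/2$ be their densities in the set of elements of $\{0,1\}^D$ under $X$. Then
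\begin{equation}\label{e:muQ}
\mu(Q)\le\frac4D\sum_X2^{-|X|}\alpha_X\beta_X,
\end{equation}
where here and below we sum over the relevant $X$ with $|X|\le D-K$.

For a relevant $X$, let $g(X)$ be the fraction of the elements of $\{0,1\}^D$ under $X$ that belong to $B_{X'}$ for some relevant proper prefix $X'$ of $X$. Suppose that $|X|\le D-K$, and let $Y$ be a uniformly random extension of $X$ by $K$ bits. The relevant proper prefixes of $Y$ are those of $X$ together with $X$ itself, so
$$
{\mathbb E}\,g(Y)\ge\max\{g(X),\beta_X\}.
$$

Choose a witness for each $a\in A_X$, and let $Z$ be one of these witnesses. No string under $Z1$ belongs to $B_X$, because $Z$ is under $X0$. Nor does such a string belong to $B_{X'}$ for a relevant proper prefix $X'$ of $X$, because that would give (\ref{e:forb}). Thus $g(Y)=0$ whenever $Y$ is under $Z1$. Now keep only those chosen witnesses that have no other chosen witness as a proper prefix. The sets of strings under them are disjoint and cover $A_X$. Since $|Z1|\le|Y|$, it follows that $\Pr[g(Y)=0]\ge\alpha_X/2$. Hence the variance of $g(Y)$ is at least $\alpha_X\beta_X^2/2$, and
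$$
{\mathbb E}\,[g(Y)^2]-g(X)^2\ge\frac{\alpha_X\beta_X^2}2\ge(\alpha_X\beta_X)^2.
$$
Multiply by $2^{-|X|}$ and sum over $X$. The left side telescopes and $0\le g\le1$, so we obtain $\sum_X2^{-|X|}(\alpha_X\beta_X)^2\le1$. Also $\sum_X2^{-|X|}\le D/K=K^2$. By the Cauchy--Schwarz inequality, the sum in (\ref{e:muQ}) is at most $K$. Therefore $\mu(Q)\le4K/D=4/K^2$.
\end{proof}

Let $G_{M,q}$ be the incidence graph between the elements of $[M]$ and the $2q$-subsets of $[M]$, where $M\ge2q$. It is $2q$-degenerate and has at most $M^{2q}$ vertices.

\begin{lemma}\label{l:product}
Let $q\ge1$ be a power of $2$, let $K\ge2$ be an integer, and let $N=\pi(G_{M,q})$. If $\log M\ge(N+1)(K^3+\log q)$, then
$$
N\ge\frac{q\log(K/8)}{\log(8q+4)}.
$$
\end{lemma}
\begin{proof}
Fix a separating family of size $N$, and apply Lemma \ref{l:tree} to $[M]$ with depth $\log q+K^3$. Splitting the resulting set according to the first $\log q$ bits gives $q$ copies $W_1,\ldots,W_q$ of $\{0,1\}^{K^3}$. Every order is tree-like on each $W_i$, and the intervals spanned by $W_1,\ldots,W_q$ in it are disjoint. These intervals and the gaps around them divide the order into $2q+1$ {\em regions}.

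Choosing a pair $p_i$ in each $W_i$ determines a $2q$-subset of $[M]$, and hence a vertex of $G_{M,q}$. The {\em type} of $(p_1,\ldots,p_q)$ records the region of this vertex in each of the $N$ orders. The set $T$ of tuples of some type has measure at least $(2q+1)^{-N}$ under $\mu^q$. Let $P_i$ be the projection of $T$ to the $i$th coordinate. Let $r_i$ be the number of orders in which this type specifies the interval spanned by $W_i$. Then $\sum_ir_i\le N$.

Fix $i$. For each $p\in P_i$, choose a tuple in $T$ whose $i$th coordinate is $p$, and let $v_p$ be the corresponding vertex. If $p=(a,b)$ and $p'=(a',b')$ are distinct and $a\ne b'$, then $v_pa$ and $v_{p'}b'$ are disjoint edges. In an order that is not counted by $r_i$, the vertices $v_p$ and $v_{p'}$ are both before $W_i$ or both after it, so these edges are not separated. Hence the $r_i$ orders that are counted satisfy the hypothesis of Lemma \ref{l:key}. Consequently,
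$$
(2q+1)^{-N}\le\prod_{i=1}^q\mu(P_i)\le4^N\left(\frac8K\right)^q,
$$
and the lemma follows by taking logarithms.
\end{proof}

\vspace*{2mm}
\noindent{\em Proof of the lower bound in Theorem \ref{t:main}.}
We first note that $\pi(n,d,\Delta)=\Omega(\min\{\log n,d\})$. Indeed, let $k=\lfloor\min\{\log n,d/20\}\rfloor$. If $k$ is large enough, use Lemma \ref{l:linear}. Otherwise the bound is a constant, and a graph consisting of two disjoint edges suffices.

Put $\Lambda=\log\Delta$. If $\Lambda$ is at most an absolute constant, or if $d\ge\Lambda^{1/10}$, then $d\log\Lambda/\log d=O(d)$ and we are done. So assume that $\Lambda$ is large and $d<\Lambda^{1/10}$. It now suffices to prove a lower bound of $\Omega(d\log\Lambda/\log d)$.

Let $q$ be the power of $2$ with $d/4<q\le d/2$, let $M=\lfloor\Delta^{1/d}\rfloor$, and let $K=\lfloor\Lambda^{1/10}\rfloor$. The graph $G_{M,q}$ is $d$-degenerate and has at most $\Delta$ vertices, so $N=\pi(G_{M,q})\le\pi(n,d,\Delta)$. We may assume that $N\le d\log\Lambda$. Then
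$$
(N+1)(K^3+\log q)=O(\Lambda^{0.4}\log\Lambda),\qquad\text{whereas}\qquad\log M\ge\Lambda^{0.9}-1.
$$
Thus Lemma \ref{l:product} applies, and it gives $N=\Omega(d\log\Lambda/\log d)$.
\qed

\section{Perfect separation dimension of sparse random graphs}

The proof of Theorem \ref{t:perfect} averages the separation conditions over the edges at each vertex. After this averaging, every order of a sparse random graph behaves like an order of the complete graph. We then remove a bounded number of directions for each order and compare traces. The last step is close in spirit to the low-rank approximations used by Alon and Pudl\'ak \cite{AP} for equilateral sets in $\ell_1$.

We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\one$ for the all-one vector, and $J$ for the all-one matrix. For an order $\sigma$ of $[n]$ and an $n\times n$ matrix $M$, define
$$
T_\sigma(M)[a,b]=\sum M[a,a']\,M[b,b'],
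$$
where the sum is over all $a',b'\in[n]$ for which $\sigma$ separates $\{a,a'\}$ from $\{b,b'\}$.

\begin{lemma}\label{l:compare}
Let $n\ge2$, and let $M,M'$ have nonnegative entries and operator norm at most $2$. Then for every order $\sigma$ and every matrix $W$ with $\|W\|\le1$,
$$
\left|\tr(WT_\sigma(M))-\tr(WT_\sigma(M'))\right|=O\left(n(\log n)^2\,\|M-M'\|\right).
$$
\end{lemma}
\begin{proof}
We may assume that $\sigma$ is the natural order. Let $U[x,y]=1$ if $x<y$, and $U[x,y]=0$ otherwise. For a matrix $E$ put
$$
P(E)[a,x]=\sum_{a':\,\max\{a,a'\}=x}E[a,a'],\qquad\quad
Q(E)[b,y]=\sum_{b':\,\min\{b,b'\}=y}E[b,b'].
$$
Then $T_\sigma(E)$ is the sum of $P(E)UQ(E)^T$ and its transpose.

Let $k=\lceil\log n\rceil$. We use the usual dyadic decomposition of a triangular matrix. Grouping the pairs $x<y$ by the first binary digit in which $x-1$ and $y-1$ differ divides the ones of $U$ into $k$ layers. Each layer is a union of rectangles with disjoint row sets and disjoint column sets. This has two consequences. First, $U=RS^T$ for $0/1$ matrices $R,S$ with at most $k$ ones in each row. Second, let $t(E)$ be the largest operator norm of the upper or lower triangular part of $E$, with or without the diagonal. Then $t(E)\le(k+1)\|E\|$. If $E$ has nonnegative entries, we even have $t(E)\le\|E\|$.

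The matrix $P(E)$ is the strictly upper triangular part of $E$ plus a diagonal matrix. The diagonal is the lower triangular part of $E$ applied to $\one$, so its Euclidean length is at most $t(E)\sqrt n$. Hence $\|P(E)R\|_F\le2t(E)\sqrt{nk}$, and likewise $\|Q(E)S\|_F\le2t(E)\sqrt{nk}$. By the Cauchy--Schwarz inequality,
$$
\left|\tr\left(WP(E)UQ(E')^T\right)\right|\le4nk\,t(E)\,t(E').
$$
The same bound holds with $W^T$ in place of $W$. Since $P$ and $Q$ are linear, the lemma follows by applying it to $(E,E')=(M-M',M)$ and to $(E,E')=(M',M-M')$.
\end{proof}

\begin{lemma}\label{l:complete}
Let $W$ be an orthogonal projection whose kernel contains $\one$ and the indicator vectors of the initial segments of $\sigma$ of lengths $\lfloor jn/20\rfloor$, for $1\le j\le19$. Then
$$
\tr(WT_\sigma(J/n))\ge-\frac{13n}{60}-1.
$$
\end{lemma}
\begin{proof}
Again let $\sigma$ be the natural order. For $a<b$, counting the pairs $(a',b')$ with $a'<b$, $a<b'$ and $a'<b'$ gives
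$$
n^2\,T_\sigma(J/n)[a,b]=(b-1)(n-a)-\binom{b-a}2=n(\max\{a,b\}-1)-\binom a2-\binom b2.
$$
For $a=b$ the entry is $0$, while the last expression equals $(a-1)(n-a)$. Let $z_t$ be the indicator vector of $[t]$. Since $\max\{a,b\}=n-\sum_{t=1}^{n-1}z_t[a]z_t[b]$, there is a vector $y$ such that
$$
T_\sigma(J/n)=\one y^T+y\one^T-\frac1n\sum_{t=1}^{n-1}z_tz_t^T-\operatorname{diag}\left(\frac{(a-1)(n-a)}{n^2}\right)_{a\in[n]}.
$$
The first two terms contribute nothing to $\tr(WT_\sigma(J/n))$. Each $z_t$ differs from a $0/1$ vector in the kernel of $W$ in at most $n/20+1$ coordinates, so $\tr(Wz_tz_t^T)\le n/20+1$. The diagonal matrix has nonnegative entries with sum $\binom n3/n^2\le n/6$, and the diagonal entries of $W$ lie in $[0,1]$. The lemma follows since $1/20+1/6=13/60$.
\end{proof}

\vspace*{2mm}
\noindent{\em Proof of Theorem \ref{t:perfect}.}
Let $d=np\ge(\log n)^5$, and let $A$ be the adjacency matrix of $G\sim G(n,p)$. W.h.p.\ all degrees are $(1+o(1))d$. Moreover, whenever $np\ge\log n$ we have $\|A-{\mathbb E}A\|=O(\sqrt{np})$ w.h.p.\ \cite[Theorem 5.2]{L}. So we may assume that $\|A/d-J/n\|=O(d^{-1/2})$. By Lemma \ref{l:compare}, uniformly over all $\sigma$ and all $W$ with $\|W\|\le1$,
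\begin{equation}\label{e:close}
\tr(WT_\sigma(A/d))=\tr(WT_\sigma(J/n))+o(n).
\end{equation}

Let $\F$ be a family of $N$ orders that separates every two disjoint edges exactly $\lambda\ge1$ times. Let $B$ be the vertex--edge incidence matrix of $G$, and let $S_\sigma$ be the $0/1$ matrix that records which pairs of edges are separated by $\sigma$. The entry $(B^TB)[e,f]$ is $|e\cap f|$, so
$$
\sum_{\sigma\in\F}S_\sigma=\lambda(J+I-B^TB).
$$
We also have $BS_\sigma B^T=d^2T_\sigma(A/d)$. Writing $\delta$ for the vector of degrees, we obtain
\begin{equation}\label{e:sum}
\sum_{\sigma\in\F}T_\sigma(A/d)=\frac{\lambda}{d^2}\left(\delta\delta^T+BB^T-(BB^T)^2\right).
\end{equation}
Here $BB^T=\operatorname{diag}(\delta)+A=d(I+J/n+E)$, where $\|E\|=o(1)$.

First multiply (\ref{e:sum}) by $W=J/n$ and take traces. The right side gives $(1+o(1))\lambda n$. An order separates two random pairs of elements with probability $1/3+o(1)$, so by (\ref{e:close}) the left side gives $(1/3+o(1))Nn$. Hence $\lambda=(1/3+o(1))N$.

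Next, let $W$ be the projection onto the orthogonal complement of the span of $\one$, $\delta$, and the $19$ indicator vectors in Lemma \ref{l:complete} for each $\sigma\in\F$. Its rank is at least $n-19N-2$. This time the right side of (\ref{e:sum}) gives $-(1+o(1))\lambda\operatorname{rank}(W)$. By (\ref{e:close}) and Lemma \ref{l:complete}, the left side gives at least $-(13/60+o(1))Nn$. Therefore
$$
n-19N-2\le\operatorname{rank}(W)\le\left(\frac{13}{20}+o(1)\right)n,
$$
so $N\ge n/60$ for large $n$.

For the last assertion of the theorem, take $n=\lfloor2^{(\Delta/2)^{1/5}}\rfloor$ and $np=\Delta/2$.
\qed

\end{document}
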